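\documentclass[a4paper, 11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand\A{{\mathcal A}}
\newcommand\C{\mathbb{C}}
\newcommand\Q{\mathbb{Q}}
\newcommand\FF{\mathbb{F}}

\begin{document}

\title{The Waring Problem for Division Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Waring constant of a $K$-algebra $\A$ is the least $N$ such that, for every noncommutative polynomial $f$, each element in the span of $f(\A)$ is a linear combination of $N$ elements of $f(\A)$. Bre\v sar and Mart\'\i nez asked whether, for a given field $K$, the Waring constants of finite-dimensional division $K$-algebras are bounded. In general they are not: over $\Q(t)$ or $\C(t)$, for instance, the Waring constant of every finite field extension equals its degree. On the other hand, over a perfect large field, such as a $p$-adic field, every finite-dimensional simple algebra has Waring constant at most $6$.
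\end{abstract}

\maketitle

\section{Introduction}

In 2020, Bre\v sar \cite{B} proved that, for any noncommutative polynomial $f$ and any $n$, every matrix in the linear span of $f(M_n(\C))$ is a linear combination of nine values of $f$. One expresses this by saying that the Waring constant of $M_n(\C)$ is at most $9$. The bound was lowered to $5$ by Bre\v sar and \v Semrl \cite{BS}, and Bre\v sar and Vol\v ci\v c \cite{BV} showed that three values are enough once $n$ is large with respect to $f$. For the single polynomial $X_1X_2-X_2X_1$, a theorem of Amitsur and Rowen \cite{AR} gives the bound $2$ in all finite-dimensional simple algebras.

In their recent survey, Bre\v sar and Mart\'\i nez point out that the problem for arbitrary polynomials is entirely open in division algebras, and they pose the following question \cite[Section 4.1]{BM}: Given a field $K$, is there a constant $C$ such that the Waring constant $W_\A$ of every finite-dimensional division $K$-algebra $\A$ is at most $C$? The only estimate they record is the trivial one, $W_\A\le \dim_K\A$.

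We will show that the answer is negative in general, and that the trivial estimate cannot be improved. If $K$ is any finitely generated field other than a number field, or any function field of characteristic $0$, then
$$W_E=\dim_K E$$
for every finite separable extension $E$ of $K$. This number is also a lower bound for the Waring constant of every finite-dimensional simple $K$-algebra with center $E$. We will further show that the answer is positive for all perfect fields that are large in the sense of Pop \cite{P}, a class containing the $p$-adic fields and the Laurent series fields of characteristic $0$. Over such a field,
$$W_\A\le 6$$
for every finite-dimensional simple algebra $\A$. For central simple algebras the field need not be perfect. An example shows that $6$ cannot be replaced by $3$.

Our counterexamples have centers of high degree over $K$. We do not decide the variant of the question in which $K$ is arbitrary and $\A$ is required to be central, and our results do not cover number fields.

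Section 2 deals with field extensions and contains the core of the negative answer. Section 3 provides a result on matrices which the positive answer requires. The definitions, the main theorem, and the example are in Section 4.

\section{A field theoretic result}

By a {\em function field} we mean a field that is finitely generated and transcendental over one of its subfields. This section is concerned with polynomials in one variable.

\begin{theorem}\label{field}
Let $K$ be a finite field, an imperfect field, or a function field of characteristic $0$, and let $E$ be a separable extension of $K$ of finite degree $n$. Then there exist $P\in K[X]$ and $T\in E$ such that the set $P(E)$ spans $E$ over $K$, but $T$ is not a $K$-linear combination of fewer than $n$ elements of $P(E)$.

If $K$ has characteristic $0$, one can take $P=X^d$ for any sufficiently large $d$.
\end{theorem}

Most of the work is in characteristic $0$. In the next two lemmas, $k$ is an algebraically closed field of characteristic $0$, $x$ is transcendental over $k$, and $L$ is a finite extension of $k(x)$. We let $v$ run through the normalized valuations of $L$ that are trivial on $k$. Recall that $\sum_v v(y)=0$ for every nonzero $y\in L$, and that $y\in k$ if $v(y)=0$ for all $v$.

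The first lemma is an instance of the Wronskian method for diagonal equations, as used by Newman and Slater \cite{NS}, Voloch \cite{V}, and Brownawell and Masser \cite{BrM}. We include a proof of the version we need.

\begin{lemma}\label{wronski}
Let $\mathcal T$ be a finite set of nonzero elements of $L$ and let $M$ be a positive integer. The following holds for every sufficiently large $d$. If $1\le r\le M$, $t_0,\dots,t_r\in\mathcal T$, and $y_0,\dots,y_r$ are nonzero elements of $L$ such that
$$t_0y_0^d,\ \dots,\ t_ry_r^d$$
are linearly dependent over $k$, while any $r$ of them are linearly independent, then $y_i/y_0\in k$ for every $i$.
\end{lemma}

\begin{proof}
We differentiate with respect to $x$. Let $\Sigma$ be the finite set of valuations at which the differential $dx$ has a zero or some element of $\mathcal T$ has a pole. Since $v(g')\ge v(g)-1-v(dx)$, there is an integer $c\ge 0$ such that
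$$v(g')\ge v(g)-c\quad\text{and}\quad v(t)\ge -c$$
for all $v$, all $g\in L$, and all $t\in\mathcal T$. Put $c_v=Mc$ if $v\in\Sigma$ and $c_v=0$ otherwise. We will show that the lemma holds whenever
\begin{equation}\label{dlarge}
d>M(M+1)+M^2c\,|\Sigma|.
\end{equation}

If $t\in\mathcal T$, $v(z)\ge 0$, and $0\le s<M$, then
\begin{equation}\label{deriv}
v\bigl((tz^d)^{(s)}\bigr)\ge (d-M)v(z)-c_v.
\end{equation}
For $v\in\Sigma$ this follows from the choice of $c$. For $v\notin\Sigma$, the valuation ring of $v$ contains $t$ and is closed under differentiation, so $(tz^d)^{(s)}$ is divisible by $z^{d-s}$ in this ring.

Let $W$ be the Wronskian of $t_1y_1^d,\dots,t_ry_r^d$. It is nonzero because these elements are linearly independent over $k$. All coefficients in a nontrivial linear relation among $t_0y_0^d,\dots,t_ry_r^d$ are nonzero. Hence the Wronskian of any $r$ of these elements is a nonzero constant multiple of $W$.

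Fix $v$, set $\mu_v=\min_i v(y_i)$, and choose $j$ with $v(y_j)=\mu_v$. Up to a nonzero constant, $W$ is the product of $y_j^{dr}$ and the Wronskian of the elements $t_i(y_i/y_j)^d$, $i\ne j$. Applying \eqref{deriv} to the entries of the latter, we obtain
\begin{equation}\label{local}
v(W)\ge dr\mu_v+(d-M)\sum_{i=0}^r\bigl(v(y_i)-\mu_v\bigr)-rc_v.
\end{equation}
Let $H=-\sum_v\mu_v$. For each $i$ we have $H=\sum_v(v(y_i)-\mu_v)$, so $H$ is a nonnegative integer. Summing \eqref{local} over all $v$ gives
\begin{align*}
0&\ge -drH+(d-M)(r+1)H-M^2c\,|\Sigma|\\
&\ge \bigl(d-M(M+1)\bigr)H-M^2c\,|\Sigma|.
\end{align*}
By \eqref{dlarge}, $H=0$. Thus $v(y_i)=\mu_v$ for all $i$ and $v$, and so $y_i/y_0\in k$.
\end{proof}

It follows that short sums of high powers behave like constants.

\begin{lemma}\label{indep}
Let $T_1,\dots,T_n\in L$ be linearly independent over $k$ and let $N$ be a positive integer. The following holds for every sufficiently large $d$. If each of $S_1,\dots,S_n$ is a $k$-linear combination of at most $N$ $d$th powers in $L$, and
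$$T_1S_1+\dots+T_nS_n=0,$$
then $S_1=\dots=S_n=0$.
\end{lemma}

\begin{proof}
Take $d$ as in Lemma \ref{wronski} for $\mathcal T=\{T_1,\dots,T_n\}$ and $M=nN$. Write each nonzero $S_j$ as a linear combination of at most $N$ powers $y_{jl}^d$ that are linearly independent over $k$. If some $S_j$ is nonzero, then the family of all the elements $T_jy_{jl}^d$ is linearly dependent. Choose a minimal dependent subfamily. By Lemma \ref{wronski}, the elements $y_{jl}$ occurring in it are constant multiples of one another. In particular, no index $j$ occurs in it twice. Dividing by one of the powers $y_{jl}^d$, we arrive at a nontrivial linear relation among $T_1,\dots,T_n$, which is impossible.
\end{proof}

\bigskip

\noindent
{\em Proof of Theorem \ref{field}.}
Let $e_1,\dots,e_n$ be a basis of $E$ over $K$.

Suppose first that $K$ is a function field of characteristic $0$. Then $K$ is a finite extension of $k_0(x)$ for some subfield $k_0$ and some $x$ transcendental over $k_0$. Let $\sigma_1,\dots,\sigma_n$ be the $K$-embeddings of $E$ into an algebraic closure $\overline K$. Let $k$ be the algebraic closure of $k_0$ in $\overline K$, and let $L$ be the field generated by $k$ and all $\sigma_j(E)$. This is a finite extension of $k(x)$. By separability, the matrix $(\sigma_j(e_i))$ is invertible.

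We begin by constructing $T\in E$ such that $\sigma_1(T),\dots,\sigma_n(T)$ are linearly independent over $k$. Let $U$ be the $k$-span of all the elements $\sigma_j(e_i)$, and let $v$ be a valuation with $v(x)>0$. As $U$ is finite-dimensional, $v$ takes only finitely many values on $U\setminus\{0\}$. If $s$ is a large enough integer, nonzero elements from different spaces $x^{is}U$ therefore have different valuations, so the sum $x^sU+\dots+x^{ns}U$ is direct. Set
$$T=x^se_1+x^{2s}e_2+\dots+x^{ns}e_n.$$
If $\sum_j\gamma_j\sigma_j(T)=0$ with $\gamma_j\in k$, then $\sum_j\gamma_j\sigma_j(e_i)=0$ for every $i$, and hence all $\gamma_j$ are zero.

Let $d$ be large enough for Lemma \ref{indep} to apply with $T_j=\sigma_j(T)$ and $N=n!$. The $d$th powers span $E$ over $K$. Indeed, for $y\in E$, the span of the elements $(y+\lambda)^d$, $\lambda\in K$, contains the coefficient of $\lambda^{d-1}$, which is $d\cdot y$. Write
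$$T=c_1y_1^d+\dots+c_ry_r^d,\qquad c_i\in K,\ y_i\in E,$$
with $r$ as small as possible, and assume that $r<n$. The elements $y_i^d$ are linearly independent over $K$, so the $n\times r$ matrix $(\sigma_j(y_i)^d)$ has rank $r$. After renumbering the embeddings, we may assume that its first $r$ rows are linearly independent. We have
$$
\det\left[\begin{matrix}
\sigma_1(y_1)^d&\dots&\sigma_1(y_r)^d&\sigma_1(T)\\
\vdots&&\vdots&\vdots\\
\sigma_{r+1}(y_1)^d&\dots&\sigma_{r+1}(y_r)^d&\sigma_{r+1}(T)
\end{matrix}\right]=0,
$$
since the last column is a linear combination of the others. Expansion along this column yields
$$\sigma_1(T)S_1+\dots+\sigma_{r+1}(T)S_{r+1}=0,$$
where each cofactor $S_j$ is a signed sum of $r!$ $d$th powers in $L$ and $S_{r+1}\ne0$. This contradicts Lemma \ref{indep}.

Next, let $K$ be imperfect of characteristic $p$. Pick $t\in K\setminus K^p$ and a power $q\ge n$ of $p$. The minimal polynomial of $t$ over the subfield $K^q$ is $X^q-t^q$, so $1,t,\dots,t^{n-1}$ are linearly independent over $K^q$. Since $E$ is separable over $K$, the elements $e_1^q,\dots,e_n^q$ form a basis of $E$ over $K$. Set
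$$P=X^q\quad\text{and}\quad T=\sum_{i=1}^n t^{i-1}e_i^q.$$
Suppose that $T=\sum_{j=1}^r c_jy_j^q$, where $y_j=\sum_i a_{ji}e_i$ and $c_j,a_{ji}\in K$. Comparing coefficients, we get $t^{i-1}=\sum_j a_{ji}^qc_j$ for every $i$. The $K^q$-span of $c_1,\dots,c_r$ thus has dimension at least $n$, and so $r\ge n$.

Finally, let $K$ be finite. We may assume that $e_1,\dots,e_n$ is a normal basis, so that $\mu=\prod_i(X-e_i)$ lies in $K[X]$. The polynomial $P=X(1-\mu^{|E|-1})$ satisfies $P(E)=\{0,e_1,\dots,e_n\}$, and $T=e_1+\dots+e_n$ has the required property.
\hfill\(\Box\)

\section{A matrix theoretic result}

In this section, $F$ is an algebraically closed field of any characteristic and $n\ge2$. We write $E_{ij}$ for the matrix units in $M_n(F)$, ${\rm sl}_n(F)$ for the kernel of the trace, and $[B,M_n(F)]$ for the space of all commutators $BX-XB$, $X\in M_n(F)$.

\begin{theorem}\label{matrix}
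Let $B\in M_n(F)$ be a matrix whose eigenspaces have dimension at most $\frac n2$. Then there exist matrices $B_1,B_2,B_3$ similar to $B$ such that
$$[B_1,M_n(F)]+[B_2,M_n(F)]+[B_3,M_n(F)]={\rm sl}_n(F).$$
If the eigenspaces have dimension at most $\frac n3$, then two matrices are enough.
\end{theorem}

We will deduce this from the nilpotent case by a degeneration.

\begin{lemma}\label{closure}
Let $d$ be a positive integer and let the eigenspaces of $B\in M_n(F)$ have dimension at most $\frac nd$. Let $\mathcal C$ be the set of all nonzero scalar multiples of matrices similar to $B$. Then every matrix $N$ with $N^d=0$ lies in the Zariski closure of $\mathcal C$.
\end{lemma}

\begin{proof}
The matrix $B$ is similar to a direct sum of $r$ companion matrices, where $r\le\frac nd$ is the largest dimension of an eigenspace. If $C$ is the companion matrix of a polynomial $p(X)$ of degree $e$ and $t\ne0$, then $tC$ is similar to the companion matrix of $t^ep(X/t)$. This polynomial specializes to $X^e$ at $t=0$. The closure of $\mathcal C$ therefore contains the similarity class of a nilpotent matrix $J$ with $r$ Jordan blocks, say of sizes $\lambda_1\ge\dots\ge\lambda_r$. For $j\le r$ we have
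$$\lambda_1+\dots+\lambda_j\ge \frac{jn}{r}\ge jd.$$
Thus $(\lambda_1,\dots,\lambda_r)$ dominates every partition of $n$ whose parts are at most $d$, and in particular the Jordan type of $N$. By the Gerstenhaber--Hesselink theorem \cite{G,H}, the closure of a nilpotent similarity class contains all nilpotent matrices whose Jordan type is dominated by that of the class. Hence $N$ lies in the closure of the class of $J$.
\end{proof}

\begin{lemma}\label{generate}
The algebra $M_n(F)$ is generated by three matrices whose squares are zero. If $n\ge3$, it is also generated by two matrices whose cubes are zero.
\end{lemma}

\begin{proof}
The matrices
$$N_1=\sum_{i<n,\ i\text{ odd}}E_{i,i+1},\qquad N_2=\sum_{i<n,\ i\text{ even}}E_{i,i+1},\qquad N_3=E_{n1}$$
have square zero, and $E_{ij}=(N_1+N_2)^{n-i}N_3(N_1+N_2)^{j-1}$.

For the second assertion, let $w_1,\dots,w_n$ be the sequence that starts with $1,1,2$ if $n$ is odd and with $1,1,2,2$ if $n$ is even, and then continues with copies of the pair $1,2$. Reading indices modulo $n$, set
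$$N_a=\sum_{w_i=a}E_{i,i+1},\qquad a=1,2.$$
No three cyclically consecutive terms of the sequence are equal, so $N_1^3=N_2^3=0$. The pair $1,1$ occurs exactly once, so $N_1^2=E_{13}$. Multiplying $E_{13}$ on both sides by powers of the cyclic permutation matrix $N_1+N_2$, we obtain all matrix units.
\end{proof}

\bigskip

\noindent
{\em Proof of Theorem \ref{matrix}.}
Let $(d,r)$ be $(2,3)$ in the first case and $(3,2)$ in the second. For any matrices $B_1,\dots,B_r$, the linear map
$$(X_1,\dots,X_r)\mapsto [B_1,X_1]+\dots+[B_r,X_r]$$
takes values in ${\rm sl}_n(F)$. The tuples $(B_1,\dots,B_r)$ for which it has rank $n^2-1$ therefore form a Zariski open set $\mathcal O$. With respect to the form ${\rm tr}(XY)$, the orthogonal complement of its image is the common centralizer of $B_1,\dots,B_r$. Consequently, $\mathcal O$ contains every tuple that generates $M_n(F)$.

By Lemmas \ref{closure} and \ref{generate}, $\mathcal O$ meets the closure of $\mathcal C^r$, and hence it meets $\mathcal C^r$ itself. It remains to note that $[B_i,M_n(F)]$ does not change when $B_i$ is multiplied by a nonzero scalar.
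\hfill\(\Box\)

\section{Main theorem}

Let $K$ be a field, let $\A$ be a unital $K$-algebra, and let $f=f(X_1,\dots,X_m)$ be a {\em noncommutative polynomial}, that is, an element of the free $K$-algebra on $X_1,X_2,\dots$. The set of its values on $\A^m$ is denoted by $f(\A)$. Following \cite{BM}, the {\em width} $W_{f,\A}$ is the least $N$ such that every element in the $K$-linear span of $f(\A)$ is a $K$-linear combination of $N$ elements of $f(\A)$, and
$$W_\A=\sup_f W_{f,\A}$$
is the {\em Waring constant} of $\A$.

From now on, $\A$ is finite-dimensional and simple. Its center $E$ is a finite extension of $K$. If $F$ is an algebraic closure of $E$, then $\A\otimes_EF\cong M_n(F)$, and $n$ is called the {\em degree} of $\A$. We regard $\A$ as a subset of $M_n(F)$; it is Zariski dense when $E$ is infinite. The restriction of the matrix trace is the {\em reduced trace} ${\rm Trd}:\A\to E$.

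The field $K$ is {\em large} if the $K$-rational points are Zariski dense in every irreducible $K$-variety that has a smooth $K$-rational point \cite{P}. Large fields are infinite. Among them are all algebraically closed, real closed, and pseudo algebraically closed fields, as well as all fields that are henselian with respect to a nontrivial valuation.

We can now state our answer to the question from the introduction.

\begin{theorem}\label{mt}
Let $K$ be a field and let $\A$ be a finite-dimensional simple $K$-algebra with center $E$.
\begin{enumerate}
\item[(a)] Let $K$ be a finite field, an imperfect field, or a function field of characteristic $0$, and let $E$ be separable over $K$. Then
$$W_\A\ge\dim_KE,$$
with equality if $\A=E$.
\item[(b)] Let $K$ be large, and assume that $K$ is perfect or $E=K$. Then
$$W_\A\le6.$$
If, in addition, the degree of $\A$ is odd, then $W_\A\le4$.
\end{enumerate}
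\end{theorem}

Besides the results of the preceding sections, the proof relies on three standard facts.
\begin{enumerate}
\item[(I)] For every $n$ there is a multilinear polynomial with coefficients in the prime field of $F$ whose values in $M_n(F)$ are scalar matrices and are not all zero (Razmyslov \cite{Ra}; see also \cite{Ro}).

\item[(II)] If a polynomial $f$ has a nonscalar value in $M_n(F)$, then there are a divisor $d\ge2$ of $n$ and a value of $f$ in $M_n(F)$ whose eigenspaces have dimension at most $\frac nd$.

We recall the argument, variants of which underlie the results in \cite{BS,BV}. By Amitsur's theorem, generic $n\times n$ matrices lie in a division algebra $\mathcal U$ of degree $n$, the generic division algebra (see \cite{Ro}). The value $Y$ of $f$ at generic matrices generates a field of some degree $d\ge2$ over the center of $\mathcal U$, and $d$ divides $n$. As a module over this field, $\mathcal U$ is free of rank $n^2/d$. After extending scalars to an algebraically closed field, left multiplication by $Y$ thus has eigenspaces of dimension $n^2/d$. This means that the eigenspaces of the matrix $Y$ have dimension $n/d$. Having an eigenspace of larger dimension is a Zariski closed condition, so a suitable specialization of $Y$ has the desired property.

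\item[(III)] Let $K$ be large, let $V$ and $V'$ be finite-dimensional $K$-spaces, and let $\Phi$ be a map into $V'$ given by rational functions over $K$ that are regular on a Zariski open neighborhood of a point $(z_0,0)\in V\times K$. Assume that $\Phi(z_0,0)=0$ and that the differential of $z\mapsto\Phi(z,0)$ at $z_0$ is surjective. Then this neighborhood contains a point $(z,\eta)\in V\times K$ with $\Phi(z,\eta)=0$ and $\eta\ne0$.

Indeed, by the Jacobian criterion, the zero locus of $\Phi$ is smooth at $(z_0,0)$ and has a tangent vector there with nonzero last coordinate. Hence $\eta$ does not vanish identically on the irreducible component through this point, and the $K$-rational points of this component are dense.
\end{enumerate}

\bigskip

\noindent
{\em Proof of Theorem \ref{mt}.}
Let $n$ be the degree of $\A$.

(a) Let $g$ be the polynomial from (I). Then $g(\A)\subseteq E$. Since $g$ is multilinear and $\A$ spans $M_n(F)$ over $F$, the set $g(\A)$ contains a nonzero element. It is also closed under multiplication by $E$, so $g(\A)=E$. If $P$ is the polynomial from Theorem \ref{field}, then $f=P(g)$ satisfies $f(\A)=P(E)$. Therefore $W_\A\ge W_{f,\A}=\dim_KE$. For $\A=E$, the opposite inequality is trivial.

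(b) Fix a polynomial $f=f(X_1,\dots,X_m)$ and an element $T$ in the $K$-linear span of $f(\A)$. We introduce a space $S$, an $E$-linear map $\tau:S\to E$, and a number $r$ as follows. If $f(\A)\subseteq E$, let
$$S=E,\qquad \tau={\rm id}_E,\qquad r=1.$$
Otherwise, let $S=\A$ and $\tau={\rm Trd}$, and let $r=2$ if $n$ is odd and $r=3$ if $n$ is even. In both cases $f(\A)\subseteq S$, and $S$ and $\tau$ are invariant under conjugation. Put $S_0=\ker\tau$. We will show that $T$ is a linear combination of $2r$ values of $f$.

Let $\mathcal G$ be the set of all tuples $(b_1,\dots,b_r)$, $b_i\in\A^m$, for which the values $u_i=f(b_i)$ satisfy
\begin{equation}\label{good}
[u_1,\A]+\dots+[u_r,\A]=S_0.
\end{equation}
We claim that $\mathcal G$ is a nonempty Zariski open subset of the $E$-space $(\A^m)^r$. If $f(\A)\subseteq E$, then both sides of \eqref{good} are zero. Otherwise, \eqref{good} says that the $E$-linear map $(x_i)\mapsto\sum_i[u_i,x_i]$ has the largest possible rank, $n^2-1$. This is an open condition, and it is unaffected by extending scalars to $F$. The set $f(M_n(F))$ is closed under similarity, so by (II) and Theorem \ref{matrix} the condition holds for some tuple over $M_n(F)$; note that $d\ge3$ in (II) if $n$ is odd. As $\A$ is dense in $M_n(F)$, the claim follows.

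Consider the polynomial map $\varphi=\tau\circ f:\A^m\to E$. There are two cases.

\smallskip

{\em Case 1: $\varphi$ is constant or $E=K$.} Choose $(b_1,\dots,b_r)\in\mathcal G$, with $\varphi(b_1)\ne0$ unless $\varphi$ is identically zero, and set $u_i=f(b_i)$. Then $\tau(T)=c\,\tau(u_1)$ for some $c\in K$, so $T-cu_1\in S_0$. For invertible $g_1,\dots,g_r\in\A$ and $\eta\in K$, define
$$\Phi(g_1,\dots,g_r,\eta)=\sum_{i=1}^r\bigl(g_iu_ig_i^{-1}-u_i\bigr)-\eta(T-cu_1).$$
This is a rational map over $K$ with values in $S_0$, and it vanishes at $(1,\dots,1,0)$. Its differential at this point with respect to $g_1,\dots,g_r$ is $(x_i)\mapsto\sum_i[x_i,u_i]$, which maps onto $S_0$ by \eqref{good}. By (III), $\Phi$ has a zero with $\eta\ne0$. Thus
$$T=cu_1+\eta^{-1}\sum_{i=1}^r\bigl(g_iu_ig_i^{-1}-u_i\bigr)$$
is a linear combination of the $2r$ elements $u_i$ and $g_iu_ig_i^{-1}$, all of which lie in $f(\A)$.

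\smallskip

{\em Case 2: $\varphi$ is not constant and $E\ne K$.} Now $K$, and hence $E$, is perfect. Choose $(b_1,\dots,b_r)\in\mathcal G$ and $b\in\A^m$ with $\varphi(b_1+b)\ne\varphi(b_1)$. Then $\varphi(b_1+tb)$ is a nonconstant polynomial in $t$ over $E$. We can write
$$\varphi(b_1+tb)=h(t)^q,\qquad h\in E[t],\quad h'\ne0,$$
where $q=1$ in characteristic $0$, and $q=p^e$ with $e\ge0$ in characteristic $p$. For all but finitely many $t_0\in E$ we have $h'(t_0)\ne0$ and $(b_1+t_0b,b_2,\dots,b_r)\in\mathcal G$. Replacing $b_1$ by $b_1+t_0b$, we may therefore assume that $h'(0)\ne0$.

Set $u_i=f(b_i)$ and choose $\theta\in E$ with $\theta^q=\tau(T)$. For invertible $g_i\in\A$, $t\in E$, and $\eta\in K$, put
$$\Psi=g_1f(b_1+tb)g_1^{-1}-u_1+\sum_{i=2}^r\bigl(g_iu_ig_i^{-1}-u_i\bigr)-\eta^qT.$$
Then $\Psi\in S$ and
\begin{equation}\label{trace}
\tau(\Psi)=\bigl(h(t)-h(0)-\eta\theta\bigr)^q.
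\end{equation}
Let $\pi:S\to S_0$ be a linear projection and define
$$\Phi(g_1,\dots,g_r,t,\eta)=\bigl(\pi(\Psi),\ h(t)-h(0)-\eta\theta\bigr)\in S_0\times E.$$
Viewing $\A$ and $E$ as $K$-spaces, this is a rational map over $K$ that vanishes at $(1,\dots,1,0,0)$. At this point, its differential with respect to $g_1,\dots,g_r$ has image $S_0\times\{0\}$ by \eqref{good}. The second component of its differential with respect to $t$ is multiplication by $h'(0)$, which maps onto $E$. So (III) yields a zero of $\Phi$ with $\eta\ne0$. At this zero, \eqref{trace} shows that $\Psi\in S_0$, and hence $\Psi=\pi(\Psi)=0$. Dividing by $\eta^q$, we have again expressed $T$ as a $K$-linear combination of $2r$ values of $f$.
\hfill\(\Box\)

\begin{corollary}
Let $K$ be a field and let $C(K)$ be the supremum of $W_\A$ over all finite-dimensional division $K$-algebras $\A$.
\begin{enumerate}
\item[(a)] If $K$ is a function field of characteristic $0$, or a finitely generated field that is not a number field, then $C(K)=\infty$.
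\item[(b)] If $K$ is large and not separably closed, then $C(K)<\infty$ if and only if $K$ is perfect, and in this case $C(K)\le6$.
\end{enumerate}
\end{corollary}

\begin{proof}
A finitely generated field that is not a number field is finite, imperfect, or a function field of characteristic $0$. The fields in (a) have separable extensions of arbitrarily large degree. By the Artin--Schreier theorem, so does every field of positive characteristic that is not separably closed. Both assertions now follow from Theorem \ref{mt}.
\end{proof}

Excluding commutative algebras does not restore a bound. For example, let $K=\Q(t)$ and $E=\Q(\sqrt[n]{2})(t)$. As $E$ is formally real, Hamilton's quaternions over $E$ form a division algebra, and its Waring constant as a $K$-algebra is at least $n$.

Our last task is to show that the bound in Theorem \ref{mt}\,(b) cannot be lowered to $3$, even for central division algebras. We use a noncentral polynomial whose square is central. Such polynomials were employed in \cite{BS} to show that two values do not always suffice in $M_n(\C)$.

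\begin{example}
Let $K$ be a finite extension of $\Q_p$, $p$ odd, with residue field $\FF_q$, and let $\A$ be a central division $K$-algebra of degree $6$. We show that $W_\A\ge4$, so that $4\le C(K)\le6$.

The generic division algebra of degree $6$ over $K$ is a tensor product of algebras of degrees $2$ and $3$. It therefore contains a nonzero element of trace zero whose square is central. Clearing a central denominator, we obtain a polynomial $f$ that does not vanish on $\A$ and whose values $u$ satisfy ${\rm Trd}(u)=0$ and $u^2\in K$. In particular, its nonzero values lie outside $K$. The argument in Case 1 above, with $c=0$, applies to every $T$ of reduced trace zero. Hence all such $T$ lie in the span of $f(\A)$.

Let $v$ be the valuation of $\A$, normalized so that $v(K\setminus\{0\})=\mathbb Z$, and denote residues by a bar. The residue field of $\A$ is $\FF_{q^6}$, and $\A$ contains the unramified cubic extension of $K$ \cite[Chapter 17]{Pi}. The integers of trace zero in this extension form a direct summand of rank two. So one of them, say $T$, has a residue $\overline T$ that generates $\FF_{q^3}$ over $\FF_q$.

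Suppose that $T=u_1+u_2+u$, where $u_1,u_2,u$ are scalar multiples of values of $f$. Since $v(T)=0$, we may assume that $v(u)\le0$. Consider
$$z=(u_1+u_2)^2-u^2=T^2-Tu-uT.$$
The first expression shows that $z$ commutes with $u_1$ and $u_2$. If $K(z)$ had degree $6$, it would be a maximal subfield and would thus contain $u_1$ and $u_2$. It would then equal $K(u_1,u_2)$, whose degree divides $4$. Hence $[K(z):K]<6$. We obtain a contradiction from the second expression.

Assume first that $v(u)\in\mathbb Z$. Write $u=cw$ with $c\in K$ and $v(w)=0$, taking $c=1$ if $v(u)=0$. Since $w^2\in K$, $w\notin K$, and $p$ is odd, $\overline w$ generates $\FF_{q^2}$ over $\FF_q$. The residue of $c^{-1}z$ is $\overline T^2-2\overline w\overline T$ if $v(u)=0$, and $-2\overline w\overline T$ if $v(u)<0$. It does not lie in $\FF_{q^3}$, because $\overline w$ does not. It does not lie in $\FF_{q^2}$, because $\overline T$ has degree $3$ over this field. It therefore generates $\FF_{q^6}$, and $[K(z):K]=6$.

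Now let $v(u)\notin\mathbb Z$. Then $v(u)<0$ and $2v(u)\in\mathbb Z$. Conjugation by $u$ induces an automorphism of $\FF_{q^6}$ of order at most two, which must fix $\overline T$. Hence $zu^{-1}$ has residue $-2\overline T$. It follows that $v(z)=v(u)$, so the ramification index of $K(z)$ over $K$ is even. Moreover, the element
$$z^2u^{-2}=(zu^{-1})\cdot u(zu^{-1})u^{-1}$$
of $K(z)$ has residue $4\overline T^2$, which generates $\FF_{q^3}$. The residue degree of $K(z)$ is thus divisible by $3$, and again $[K(z):K]=6$.
\end{example}

\end{document}
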